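\documentclass[12pt,oneside]{amsart}
\usepackage[letterpaper,margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{example}{Example}

\def\bx{\boldsymbol{x}}
\def\by{\boldsymbol{y}}
\def\bz{\boldsymbol{z}}
\def\bu{\boldsymbol{u}}
\def\bp{\boldsymbol{p}}
\def\ba{\boldsymbol{a}}
\def\be{\boldsymbol{e}}
\def\bo{\boldsymbol{0}}
\def\R{\mathbb{R}}
\def\Rn{\R^n}
\def\eps{\epsilon}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator*{\argmin}{arg\,min}
\newcommand{\diff}{\mathop{}\!d}
\newcommand{\nsq}[1]{\Vert #1\Vert^{2}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\EJ}[1]{\mathbb{E}_{J}\left[#1\right]}

\begin{document}

\title[Posterior mean estimators and HJ PDEs: an elementary proof]
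{On posterior mean estimators and viscous Hamilton--Jacobi equations:
an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For Gaussian noise and a log-concave prior, a theorem of Darbon and Langlois
describes the posterior mean estimator through a viscous Hamilton--Jacobi (HJ)
equation and recovers the maximum a posteriori estimator as the viscosity
vanishes. Its proof quotes large deviation theory, two convergence theorems for
convex functions, Widder's uniqueness theorem and the Pr\'ekopa--Leindler
inequality. In this paper, we give a short proof that quotes none of them. One
change of variables, a dilation about the posterior mode, yields the whole
vanishing viscosity limit with explicit rates, and one explicit test function
yields uniqueness. We also find the exact initial values on the boundary of the
domain of the prior. One monotonicity assertion of the theorem is false as
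printed, and we prove its corrected form.
\end{abstract}

\maketitle

\section{Introduction}

To denoise an image $\bx\in\Rn$ corrupted by Gaussian noise, one commonly
chooses a convex regularization term $J\colon\Rn\to[0,+\infty]$ and a parameter
$t>0$, and forms the energy
\[
\Phi(\by)=\frac{1}{2t}\nsq{\bx-\by}+J(\by).
\]
A variational method minimizes this energy, while a Bayesian method averages
against the posterior density proportional to $e^{-\Phi/\eps}$, where $\eps>0$.
The results are the maximum a posteriori (MAP) and posterior mean (PM) estimates
\[
\bu_{MAP}(\bx,t)=\argmin_{\by\in\Rn}\Phi(\by),\qquad
\bu_{PM}(\bx,t,\eps)=\frac1Z\int_{\Rn}\by\,e^{-\Phi(\by)/\eps}\diff\by,
\]
where $Z=Z(\bx,t,\eps)=\int_{\Rn}e^{-\Phi(\by)/\eps}\diff\by$. Each estimate has
a value function:
\begin{equation}\label{eq:values}
S_0(\bx,t)=\min_{\by\in\Rn}\Phi(\by),\qquad
S_\eps(\bx,t)=-\eps\ln\frac{Z(\bx,t,\eps)}{(2\pi t\eps)^{n/2}}.
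\end{equation}

The function $S_0$ solves a first-order Hamilton--Jacobi (HJ) equation, and
$\bu_{MAP}=\bx-t\nabla_{\bx}S_0$ \cite{Moreau,Darbon}. The main theorem of
Darbon and Langlois \cite[Theorem 3.1]{DL} is the Bayesian counterpart. It says
that $S_\eps$ is the unique solution of a viscous HJ equation, gives its
convexity and monotonicity properties, expresses the posterior mean and variance
through its derivatives, and shows that $S_\eps$ and its first derivatives
converge to those of $S_0$ as $\eps\to0$. From it they derive a formula for a
convex function whose proximal mapping is $\bu_{PM}$ \cite[Theorem 3.2]{DL},
building on \cite{Gribonval,LM}.

Parts of the theorem have since been revisited, although we know of no later
proof of the whole. First, the papers \cite{OHF,TFHO} obtain
$\bu_{PM}\to\bu_{MAP}$ by Laplace's method, also for some non-convex $J$.
Second, this convergence follows from the bound $nt\eps$ on the second moment of
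the posterior about its mode, which is standard for smooth $J$ \cite{DM}. For
non-smooth $J$, bounds of this type are proved in \cite[Section 4]{DL} by
Moreau--Yosida regularization and a measure-theoretic divergence theorem, in
\cite{DCF1,DCF2} by Rademacher's theorem and integration by parts, and in
\cite{MPV} by the divergence theorem on truncations of $\dom J$. The last of
these is the closest to our treatment of the limit $\eps\to0$. Third, the optimal
rate $\eps\ln(1/\eps)$ for $S_\eps-S_0$ is established in \cite{CD1,CD2} for
Lipschitz data.

\subsection{Contributions}
We prove Theorems 3.1 and 3.2 of \cite{DL} under their original hypotheses, with
the necessary corrections listed in Remark~\ref{rem:corrections}. We never
differentiate or regularize $J$. The proof is simpler in three places.

\emph{The limit $\eps\to0$.} We substitute
$\by=\bu_{MAP}+\lambda\bz$ in the integral $Z$ and use convexity along rays
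(Lemma~\ref{lem:dilation}). The choice $\lambda=\eps$ bounds $S_\eps-S_0$, and
the limit $\lambda\to1$ bounds the gradient and the Laplacian. This replaces the
large deviation upper and lower bounds and the theorems on convergence of convex
functions and of their gradients used in \cite{DL}. It also replaces the
non-smooth integrations by parts cited above.

\emph{Uniqueness.} We integrate the heat equation against one compactly
supported function, whose defect lies between zero and a small multiple of a
wider Gaussian (Lemma~\ref{lem:heat}). This proves Widder's representation
theorem \cite{Widder} in every dimension, with no maximum principle and no
uniqueness theorem of Tychonoff type. In \cite{DL}, uniqueness is quoted from the
one-dimensional theory.

\emph{The limit $t\to0$.} One application of dominated convergence replaces the
separate upper and lower estimates of \cite{DL}. It gives the exact limit at
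boundary points of $\dom J$, where \cite{DL} gives two bounds.

Several ideas are borrowed. Dilation is a familiar way to compare integrals of
powers of a log-concave function \cite{BM}. Our test function is modeled on the
localized backward heat kernels of mean curvature flow \cite{Ecker}, and the plan
of proving an inequality before the equality is Widder's. The remaining steps are
classical, and we write them out to show the full cost of the proof. They are the
Cole--Hopf transform, the level-set proof of Pr\'ekopa's theorem
\cite{Prekopa,BL}, Tweedie's formula \cite{Efron}, the description of the mean
map of an exponential family \cite{BN}, and the deconvolution formula behind
Moreau's decomposition \cite{HP}.

\subsection{Organization}
Section~\ref{sec:background} fixes notation and collects what we need about
$S_0$. Section~\ref{sec:main} states the main theorem and deduces the proximal
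formula, and Section~\ref{sec:conclusion} concludes. The main theorem is proved
in Appendix~\ref{app:proof}.

\section{Background}\label{sec:background}

We write $\Vert\cdot\Vert$ for the Euclidean norm, $B_r(\bx)$ for an open ball,
$|A|$ for Lebesgue measure, and $r_+=\max\{r,0\}$. We set $e^{-\infty}=0$.

\begin{defn}[Convex and log-concave functions]
The set $\Gamma_0(\Rn)$ consists of the lower semicontinuous convex functions
$f\colon\Rn\to\R\cup\{+\infty\}$ for which $\dom f=\{f<+\infty\}$ is non-empty.
We write $\dom\partial f$ for the set where $f$ has a subgradient, and
$f^*(\by)=\sup_{\bx}\{\ip{\bx}{\by}-f(\bx)\}$. A function $F\geqslant0$ is
log-concave if $-\ln F$ is convex.
\end{defn}

\begin{defn}[Gaussians and feasible directions]
Let $g_\tau(\by)=(2\pi\tau)^{-n/2}e^{-\nsq{\by}/2\tau}$, and let $\gamma$ be the
probability measure with density $g_1$. For $\bx\in\dom J$, let
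\[
C_{\bx}=\{\bz\in\Rn:\bx+\sigma\bz\in\dom J\text{ for some }\sigma>0\}.
\]
\end{defn}

Besides calculus and basic integration theory, including weak compactness of
locally bounded families of measures, we use two groups of textbook facts.
\begin{enumerate}
\item[(F1)] The boundary of a convex set is Lebesgue null \cite{Lang}. If $U$ is
a non-empty open convex set and $\ba\notin U$, then some $\be$ satisfies
$\ip{\be}{\by-\ba}<0$ for all $\by\in U$. If $f\in\Gamma_0(\Rn)$, then
$\inter\dom f\subset\dom\partial f\subset\dom f$
\cite[Theorems 11.2 and 23.4]{Rockafellar}.
\item[(F2)] Let $\nu\geqslant0$ be a locally finite Borel measure on $\Rn$. If
$\limsup_{r\to0}r^{-n}\nu(B_r(\bx))$ is finite for every $\bx$ and zero for
almost every $\bx$, then $\nu=0$. Indeed, the first condition excludes a singular
part and the second an absolutely continuous part
\cite[Theorems 7.14 and 7.15]{Rudin}.
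\end{enumerate}

The following properties of the Lax--Oleinik formula for $S_0$ are well known
\cite{Moreau,Darbon}.

\begin{lem}[The first-order equation]\label{lem:first}
Let $J\in\Gamma_0(\Rn)$ be non-negative, $\bx\in\Rn$ and $t>0$.
\begin{enumerate}
\item[(i)] The energy $\Phi$ has a unique minimizer $\bu=\bu_{MAP}(\bx,t)$, and
for $\bz\in\Rn$ and $0<\lambda\leqslant1$,
\begin{equation}\label{eq:R}
\Phi(\bu+\bz)=S_0(\bx,t)+\frac{\nsq{\bz}}{2t}+R(\bz),
\quad\text{where}\quad 0\leqslant R(\lambda\bz)\leqslant\lambda R(\bz).
\end{equation}
\item[(ii)] The function $S_0$ is convex and differentiable, with
$\nabla_{\bx}S_0=(\bx-\bu_{MAP})/t$. It solves
$\partial_tS_0+\frac12\nsq{\nabla_{\bx}S_0}=0$ and tends to $J$ pointwise as
$t\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
Proof of (i): The function $\Phi$ is lower semicontinuous, coercive and strictly
convex, so $\bu$ exists and is unique. Put $\bp=(\bx-\bu)/t$. The identity in
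\eqref{eq:R} holds with $R(\bz)=J(\bu+\bz)-J(\bu)-\ip{\bp}{\bz}$. This function
is convex and vanishes at $\bo$, so $R(\lambda\bz)\leqslant\lambda R(\bz)$.
Minimality of $\bu$ then gives
$0\leqslant\lambda^2\nsq{\bz}/2t+\lambda R(\bz)$. Divide by $\lambda$ and let
$\lambda\to0$ to get $R\geqslant0$.

Proof of (ii): Since $R\geqslant0$, we have
$J(\by)\geqslant J(\bu)+\ip{\bp}{\by-\bu}$. Using this bound in
\eqref{eq:values}, and also testing the minimum with $\by=\bu$, we obtain
\[
J(\bu)+\ip{\bp}{\bx'-\bu}-\frac{t'}2\nsq{\bp}\leqslant S_0(\bx',t')
\leqslant J(\bu)+\frac{\nsq{\bx'-\bu}}{2t'}.
\]
The outer terms differ by $\nsq{\bx'-\bu-t'\bp}/2t'$, which vanishes to second
order at $(\bx,t)$. So the affine function on the left supports $S_0$ at
$(\bx,t)$ and is tangent to it. This gives convexity, the gradient and the
equation. The limit follows from lower semicontinuity and the bounds
$\min\{\inf_{B_r(\bx)}J,\,r^2/2t\}\leqslant S_0(\bx,t)\leqslant J(\bx)$, valid
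for all $r>0$.
\end{proof}

\section{Posterior mean estimators and Hamilton--Jacobi equations}
\label{sec:main}

\subsection{Set-up}
We keep the hypotheses and the normalization of \cite{DL}:
\begin{enumerate}
\item[(A1)] $J\in\Gamma_0(\Rn)$,
\item[(A2)] $\inter\dom J\neq\varnothing$,
\item[(A3)] $\inf J=0$.
\end{enumerate}
They imply $0<Z\leqslant(2\pi t\eps)^{n/2}$, so $S_\eps$ is finite and
non-negative. We write $\mathbb{E}_J$ for expectation in $\by$ under the density
$e^{-\Phi/\eps}/Z$, and we put
\[
K_\eps(\bx,t)=\tfrac12\nsq{\bx}-tS_\eps(\bx,t).
\]

\subsection{The second-order equation}

\begin{thm}[{Darbon and Langlois \cite[Theorem 3.1]{DL}, corrected and sharpened}]
\label{thm:main}
Assume \textup{(A1)--(A3)} and let $\eps>0$.
\begin{enumerate}
\item[(i)] \textup{(Cauchy problem)} The function $S_\eps$ is smooth and solves
\begin{equation}\label{eq:HJ}
\partial_tS+\tfrac12\nsq{\nabla_{\bx}S}=\tfrac\eps2\Delta_{\bx}S
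\quad\text{in }\Rn\times(0,+\infty).
\end{equation}
It is the only classical solution with initial data $J$, in the sense that
\begin{equation}\label{eq:data}
\lim_{t\to0}S(\bx,t)=J(\bx)\ \text{ for a.e.\ }\bx,\qquad
\liminf_{t\to0}S(\bx,t)>-\infty\ \text{ for all }\bx.
\end{equation}
The integral $Z$ may be taken over $\dom J$, $\inter\dom J$ or
$\dom\partial J$. As $t\to0$, $S_\eps(\bx,t)\to+\infty$ if $\bx\notin\dom J$, and
\begin{equation}\label{eq:initial}
S_\eps(\bx,t)\to J(\bx)-\eps\ln\gamma(C_{\bx})\quad\text{if }\bx\in\dom J.
\end{equation}
This limit equals $J(\bx)$ at interior points. At boundary points it lies between
$J(\bx)$ and $J(\bx)-\eps\ln\int_{\dom J}g_\eps(\bx-\by)\diff\by$.

\item[(ii)] \textup{(Convexity and monotonicity)}
\begin{enumerate}
\item[(a)] $S_\eps(\bx,t)-\frac{n\eps}2\ln t$ is jointly convex in $(\bx,t)$.
\item[(b)] $S_\eps(\bx,t)-\frac{n\eps}2\ln t$ is strictly decreasing in $t$.
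\item[(c)] $\frac1\eps\left(S_\eps(\bx,t)-\frac{n\eps}2\ln\eps\right)$ is
strictly decreasing in $\eps$.
\item[(d)] $K_\eps(\bx,t)$ is strictly convex in $\bx$.
\end{enumerate}

\item[(iii)] \textup{(Posterior mean and mean squared error)} We have
$\bu_{PM}=\bx-t\nabla_{\bx}S_\eps$ and
\begin{equation}\label{eq:mse}
\EJ{\nsq{\by-\bu_{PM}}}=t\eps\,\nabla_{\bx}\cdot\bu_{PM}
=nt\eps-t^2\eps\,\Delta_{\bx}S_\eps.
\end{equation}
The map $\bx\mapsto\bu_{PM}(\bx,t,\eps)$ is a smooth diffeomorphism from $\Rn$
onto $\inter\dom J$.

\item[(iv)] \textup{(Vanishing viscosity)} As $\eps\to0$,
\begin{gather*}
S_\eps\to S_0,\qquad \nabla_{\bx}S_\eps\to\nabla_{\bx}S_0,\qquad
\partial_tS_\eps\to\partial_tS_0,\\
\tfrac\eps2\Delta_{\bx}S_\eps\to0,\qquad \bu_{PM}\to\bu_{MAP},
\end{gather*}
uniformly on compact subsets of $\Rn\times(0,+\infty)$. More precisely, with
$S_1$ denoting $S_\eps$ at $\eps=1$,
\begin{align}
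0\leqslant S_\eps-S_0&\leqslant\eps(S_1-S_0)+\frac{n\eps}2\ln\frac1\eps
&&(0<\eps\leqslant1),\label{eq:rate0}\\
\nsq{\nabla_{\bx}S_\eps-\nabla_{\bx}S_0}&\leqslant\eps\,\Delta_{\bx}S_\eps
\leqslant\frac{n\eps}t&&(\eps>0).\label{eq:rate1}
\end{align}
\end{enumerate}
\end{thm}

\begin{proof}
The proof is given in Appendix~\ref{app:proof}.
\end{proof}

\begin{rem}[Comparison with the printed statement]\label{rem:corrections}
Four points in the March 2020 version of \cite{DL} need comment.
\begin{enumerate}
\item Part (ii)(c) is printed without the factor $1/\eps$, and is then false. For
$J=0$ we have $S_\eps=0$, and $-\frac{n\eps}2\ln\eps$ increases on $(0,1/e)$.
The form above is equivalent to what \cite[Lemma A.1(ii)(c)]{DL} proves.
\item The interior limit in (i) is printed as $e^{-J(\bx)/\eps}$, a misprint for
$J(\bx)$.
\item The range of the bijection in (iii) is not specified, and it need not be
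$\Rn$. If $J$ is $0$ on the closed unit ball and $+\infty$ outside, then
$\Vert\nabla_{\bx}K_\eps\Vert=\Vert\bu_{PM}\Vert<1$. In this case
$K_\eps^*=+\infty$ outside the ball. The smoothness of $K_\eps^*$ asserted on
$\Rn$ in \cite[Theorem 3.2]{DL} must therefore be restricted, as in
Theorem~\ref{thm:prox} below.
\item No uniqueness class is specified. Condition \eqref{eq:data} imposes no
growth restriction. It holds for every solution that tends to $J$ pointwise, and
also if only $\liminf_{t\to0}S\geqslant J$ is required on the boundary of
$\dom J$. Its second half cannot be dropped, because
$-\eps\ln(e^{-S_\eps/\eps}+g_{t\eps})$ solves \eqref{eq:HJ} and has the same
limit as $S_\eps$ at every $\bx\neq\bo$.
\end{enumerate}
\end{rem}

\begin{example}[Non-negativity constraint]
Let $J$ be $0$ on $[0,+\infty)^n$ and $+\infty$ elsewhere. At a point of
$\dom J$ with exactly $k$ zero coordinates, the limit \eqref{eq:initial} is
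$k\eps\ln2$. At $\bx=(-1,\dots,-1)$ we have $\bu_{MAP}=\bo$ and, as $\eps\to0$,
\[
S_\eps-S_0=-n\eps\ln\left(\frac1{\sqrt{2\pi t\eps}}
\int_0^{+\infty}e^{-(z+z^2/2)/t\eps}\diff z\right)
=\frac{n\eps}2\ln\frac1\eps+O(\eps).
\]
Thus the leading term in \eqref{eq:rate0} is sharp, including its constant.
\end{example}

\subsection{The first-order equation}
The proximal formula for the posterior mean now follows from two identities.
Conjugates are taken in the space variable.

\begin{thm}[{Darbon and Langlois \cite[Theorem 3.2]{DL}}]\label{thm:prox}
Assume \textup{(A1)--(A3)}, fix $t,\eps>0$, and let
$\tilde J=K_\eps^*(\cdot,t)-\frac12\nsq{\cdot}$. Then $\tilde J$ belongs to
$\Gamma_0(\Rn)$ and is smooth on $\inter\dom J$. The function
\[
\tilde S(\bx,s)=\min_{\by\in\Rn}
\left\{\frac1{2s}\nsq{\bx-\by}+\tilde J(\by)\right\}
\]
solves $\partial_s\tilde S+\frac12\nsq{\nabla_{\bx}\tilde S}=0$ with initial data
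$\tilde J$. At $s=1$ the minimum equals $tS_\eps(\bx,t)$ and is attained only at
$\bu_{PM}(\bx,t,\eps)$.
\end{thm}

\begin{proof}
Write $K=K_\eps(\cdot,t)$. Expanding the squares gives
\begin{gather*}
\tilde J(\by)=\sup_{\bz\in\Rn}
\left\{tS_\eps(\by+\bz,t)-\tfrac12\nsq{\bz}\right\},\\
\tfrac12\nsq{\bx-\by}+\tilde J(\by)
=tS_\eps(\bx,t)+\big[K(\bx)+K^*(\by)-\ip{\bx}{\by}\big].
\end{gather*}
By the first identity and Theorem~\ref{thm:main}(ii)(a), $\tilde J$ is
non-negative, convex and lower semicontinuous. The bracket in the second is
non-negative. It vanishes exactly when $\bx$ maximizes the concave function
$\ip{\cdot}{\by}-K$, that is, when $\by=\nabla K(\bx)=\bu_{PM}$. This proves the
last assertion and shows that $\dom\tilde J\neq\varnothing$.
Lemma~\ref{lem:first} gives the equation for $\tilde S$. Finally, on
$\inter\dom J$ we have $K^*(\by)=\ip{X(\by)}{\by}-K(X(\by))$, where
$X=(\nabla K)^{-1}$ is smooth by Theorem~\ref{thm:main}(iii).
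\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have proved the theorem of Darbon and Langlois by elementary means. Both of its
limits come from convexity along rays: rays from the observation $\bx$ as
$t\to0$, and rays from the MAP estimate as $\eps\to0$. This is why kinks and
infinite values of $J$ need no separate treatment.

The dilation also gives the optimal bounds of \cite[Proposition 4.4(i)--(ii)]{DL}.
If $J-\frac m2\nsq{\cdot}$ is convex for some $m\geqslant0$, then the proofs of
\eqref{eq:R} and of \eqref{eq:moment} below apply with the quadratic term
$(1+mt)\nsq{\bz}/2t$ in place of $\nsq{\bz}/2t$. They yield
\[
\EJ{\nsq{\by-\bu_{PM}}}+\nsq{\bu_{PM}-\bu_{MAP}}\leqslant\frac{nt\eps}{1+mt}.
\]

\appendix
\section{Proof of Theorem~\ref{thm:main}}\label{app:proof}

We begin with three independent lemmas, which serve parts (iv), (i) and (ii)(a),
respectively.

\begin{lem}[Dilation about the mode]\label{lem:dilation}
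Under \textup{(A1)--(A3)}, inequality \eqref{eq:rate0} holds, and for every
$\eps>0$,
\begin{equation}\label{eq:moment}
\EJ{\nsq{\by-\bu_{MAP}}}\leqslant nt\eps.
\end{equation}
\end{lem}

\begin{proof}
Fix $(\bx,t)$. By \eqref{eq:values} and \eqref{eq:R},
\[
N(\eps)\coloneqq\int_{\Rn}
e^{-\left(\frac1{2t}\nsq{\bz}+R(\bz)\right)/\eps}\diff\bz
=(2\pi t\eps)^{n/2}e^{-(S_\eps-S_0)/\eps}.
\]
Since $R\geqslant0$, this gives $S_\eps\geqslant S_0$. For
$0<\lambda\leqslant1$, substitute $\lambda\bz$ for $\bz$ and use
$R(\lambda\bz)\leqslant\lambda R(\bz)$:
\begin{equation}\label{eq:dilation}
N(\eps)\geqslant\lambda^n\int_{\Rn}
e^{-\left(\frac{\lambda^2}{2t}\nsq{\bz}+\lambda R(\bz)\right)/\eps}\diff\bz.
\end{equation}
We weaken \eqref{eq:dilation} in two ways. First, replace $\lambda^2$ by
$\lambda$ and take $\lambda=\eps\leqslant1$. This gives
$N(\eps)\geqslant\eps^nN(1)$, which is the upper bound in \eqref{eq:rate0} after
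taking logarithms. Second, replace $\lambda R$ by $R$ and divide by
$\lambda^nN(\eps)$. This gives
\[
\lambda^{-n}\geqslant\EJ{e^{(1-\lambda^2)\nsq{\by-\bu_{MAP}}/2t\eps}}
\geqslant1+\frac{1-\lambda^2}{2t\eps}\,\EJ{\nsq{\by-\bu_{MAP}}}.
\]
Since $(\lambda^{-n}-1)/(1-\lambda^2)\to n/2$ as $\lambda\to1$, we obtain
\eqref{eq:moment}.
\end{proof}

\begin{lem}[Non-negative solutions of the heat equation]\label{lem:heat}
Let $v\geqslant0$ be a classical solution of $\partial_tv=\frac12\Delta v$ in
$\Rn\times(0,+\infty)$. Along some sequence $s_k\to0$, the measures
$v(\by,s_k)\diff\by$ converge against compactly supported continuous functions to
a locally finite measure $\mu$, and
\[
v(\bx,T)=\int_{\Rn}g_T(\bx-\by)\diff\mu(\by)
\quad\text{for all }\bx\in\Rn,\ T>0.
\]
\end{lem}

\begin{proof}
Fix $T,\delta>0$. For $0\leqslant s<T$, put
\[
\tau=T-s,\qquad b=\big(1-\delta(\nsq{\by}+n\tau)\big)_+,\qquad
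\psi(\by,s)=b^3g_\tau(\by).
\]
The function $\psi$ is $C^2$ and vanishes for $\nsq{\by}\geqslant1/\delta$. It
increases to $g_\tau$ as $\delta\downarrow0$. With
$L=\partial_s+\frac12\Delta_{\by}$, we have
\[
Lg_\tau=0,\qquad L(b^3)=12\delta^2b\nsq{\by},\qquad
\ip{\nabla(b^3)}{\nabla g_\tau}=6\delta b^2\frac{\nsq{\by}}\tau g_\tau.
\]
Hence, for a constant $c_n$ depending only on $n$,
\begin{equation}\label{eq:defect}
0\leqslant L\psi=6\delta b\,(b+2\delta\tau)\frac{\nsq{\by}}\tau g_\tau
\leqslant c_n\delta\,g_{2\tau}.
\end{equation}
The last inequality holds because $b+\delta\tau\leqslant1$ wherever $b>0$, and
$g_\tau=2^{n/2}e^{-\nsq{\by}/4\tau}g_{2\tau}$.

For $0<s<T$, let $I(s)=\int v(\by,s)\psi(\by,s)\diff\by$. Integration by parts
gives $I'(s)=\int vL\psi\diff\by$, and continuity of $v$ gives
$I(s)\to v(\bo,T)$ as $s\to T$. By the lower bound in \eqref{eq:defect},
$I(s)\leqslant v(\bo,T)$. Letting $\delta\to0$, we find
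\begin{equation}\label{eq:super}
\int_{\Rn}v(\by,s)\,g_{T-s}(\by)\diff\by\leqslant v(\bo,T)
\quad\text{whenever }0<s<T.
\end{equation}
Now use the upper bound in \eqref{eq:defect}, and apply \eqref{eq:super} with
$2T-s$ in place of $T$. This gives $I'(s)\leqslant c_n\delta\,v(\bo,2T-s)$, so
\begin{equation}\label{eq:error}
0\leqslant v(\bo,T)-I(s)\leqslant c_n\delta\int_T^{2T}v(\bo,r)\diff r
\quad\text{for }0<s<T.
\end{equation}
By \eqref{eq:super} with $T=2$, the measures $v(\by,s)\diff\by$ with
$0<s\leqslant1$ are uniformly bounded on each ball. So a sequence $s_k$ and a
limit $\mu$ exist. In \eqref{eq:error}, let $s=s_k\to0$ and then $\delta\to0$.
This proves the formula at $\bx=\bo$. Translating $v$ and $\mu$ proves it at
every $\bx$.
\end{proof}

\begin{lem}[Integrating out one variable \cite{Prekopa,BL}]\label{lem:marginal}
Let $P$ be a convex set and let $F\colon P\times\R\to[0,+\infty)$ be log-concave,
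with each $F(q,\cdot)$ bounded and integrable. Then
$H(q)=\int_\R F(q,y)\diff y$ is log-concave.
\end{lem}

\begin{proof}
Let $q=(1-\lambda)q_0+\lambda q_1$ with $0<\lambda<1$. We may assume that
$M_i=\sup F(q_i,\cdot)>0$ for $i=0,1$. Put $M=M_0^{1-\lambda}M_1^\lambda$. For
$0<r<1$, the sets $A_i=\{F(q_i,\cdot)>rM_i\}$ are non-empty intervals. By
log-concavity, $F(q,\cdot)>rM$ on $(1-\lambda)A_0+\lambda A_1$, an interval of
length $(1-\lambda)|A_0|+\lambda|A_1|$. Integrate in $r$ and use the
arithmetic--geometric mean inequality:
\[
\frac{H(q)}M\geqslant(1-\lambda)\frac{H(q_0)}{M_0}+\lambda\frac{H(q_1)}{M_1}
\geqslant\frac{H(q_0)^{1-\lambda}H(q_1)^\lambda}M.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)}]
Put $f=e^{-J/\eps}$, so that $0\leqslant f\leqslant1$.

Step 1 (the equation). By the chain rule, $S$ solves \eqref{eq:HJ} if and only if
$v(\bx,t)=e^{-S(\bx,t/\eps)/\eps}$ solves $\partial_tv=\frac12\Delta v$. For
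$S=S_\eps$ we have $v=g_t*f$, which is a smooth positive solution. The claim about
the domain of integration follows from (F1).

Step 2 (the initial values). Let $\sigma=\sqrt{t\eps}\to0$ in
\[
e^{-S_\eps(\bx,t)/\eps}=\int_{\Rn}f(\bx+\sigma\bz)\diff\gamma(\bz).
\]
If $\bx\notin\dom J$, the integrand tends to $0$ by lower semicontinuity. Let
$\bx\in\dom J$. For $\bz\notin C_{\bx}$ the integrand is $0$. For
$\bz\in C_{\bx}$ it tends to $f(\bx)$, since convexity gives
$\limsup J(\bx+\sigma\bz)\leqslant J(\bx)$ and lower semicontinuity gives
$\liminf J(\bx+\sigma\bz)\geqslant J(\bx)$. Dominated convergence yields both
limits. At interior points $C_{\bx}=\Rn$. In general
$C_{\bx}\supset(\dom J-\bx)/\sqrt\eps$, so
\[
0<\int_{\dom J}g_\eps(\bx-\by)\diff\by\leqslant\gamma(C_{\bx})\leqslant1.
\]
Since $S_\eps\geqslant0$ and the boundary of $\dom J$ is null, $S_\eps$ satisfies
\eqref{eq:data}.

Step 3 (uniqueness). Let $S$ satisfy \eqref{eq:HJ} and \eqref{eq:data}. Define
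$v$ as in Step~1 and take $\mu$ from Lemma~\ref{lem:heat}. Since
$v(\cdot,s_k)\to f$ almost everywhere, Fatou's lemma shows that
$\nu=\mu-f\diff\by$ is non-negative. There is $c>0$ with
$g_{r^2}\geqslant cr^{-n}$ on $B_r(\bo)$ for all $r>0$, and therefore
\[
c\,r^{-n}\nu(B_r(\bx))\leqslant\int_{\Rn}g_{r^2}(\bx-\by)\diff\nu(\by)
=v(\bx,r^2)-(g_{r^2}*f)(\bx).
\]
By \eqref{eq:data} and Step~2, as $r\to0$ the right side stays bounded for every
$\bx$ and tends to $0$ for almost every $\bx$. By (F2), $\nu=0$. Hence $v=g_t*f$
and $S=S_\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)}]
By \eqref{eq:values},
\[
S_\eps-\frac{n\eps}2\ln t=\frac{n\eps}2\ln(2\pi\eps)-\eps\ln Z,\qquad
\frac{S_\eps}\eps-\frac n2\ln\eps=\frac n2\ln(2\pi t)-\ln Z.
\]
The function
$\nsq{\bx-\by}/2t=\sup_{\bp}\{\ip{\bp}{\bx-\by}-\frac t2\nsq{\bp}\}$ is jointly
convex, so $e^{-\Phi/\eps}$ is log-concave in $(\bx,t,\by)$. Integrate out
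$y_1,\dots,y_n$ in turn. Lemma~\ref{lem:marginal} applies at each stage because
$e^{-\Phi/\eps}\leqslant e^{-\nsq{\bx-\by}/2t\eps}$. Thus $Z$ is log-concave in
$(\bx,t)$, which is (a).

For $\by\in\dom J\setminus\{\bx\}$, the integrand $e^{-\Phi(\by)/\eps}$ is
strictly increasing in $t$ and in $\eps$. By (A2) so is $Z$, which gives (b) and
(c).

With $\rho=g_{t\eps}e^{-J/\eps}$, we have
$K_\eps(\bx,t)=t\eps\ln\int e^{\ip{\bx}{\by}/t\eps}\rho(\by)\diff\by$. Since
$\rho$ has Gaussian decay, we may differentiate under the integral:
\begin{equation}\label{eq:cumulants}
\nabla_{\bx}K_\eps=\bu_{PM},\qquad
t\eps\,\nabla^2_{\bx}K_\eps=\EJ{(\by-\bu_{PM})(\by-\bu_{PM})^{\top}}.
\end{equation}
The covariance matrix of a density is positive definite, which gives (d).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(iii)}]
The two formulas are the first identity in \eqref{eq:cumulants} and the trace of
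the second. The Hessian of $K_\eps$ is positive definite, so
$\bu_{PM}=\nabla_{\bx}K_\eps$ is injective and is a smooth diffeomorphism onto its
range. It remains to find the range.

If $\ba\notin\inter\dom J$, then (F1) gives $\be$ with $\ip{\be}{\by-\ba}<0$ on
$\inter\dom J$. Taking expectations shows that $\bu_{PM}\neq\ba$. If
$\ba\in\inter\dom J$, then $\rho>0$ near $\ba$. The continuous function
$\be\mapsto\int\ip{\be}{\by-\ba}_+\,\rho(\by)\diff\by$ therefore has a minimum
$c>0$ on the unit sphere. Since $e^r\geqslant r_+$, for $\bx\neq\bo$ we get
\[
K_\eps(\bx,t)-\ip{\bx}{\ba}
=t\eps\ln\int_{\Rn}e^{\ip{\bx}{\by-\ba}/t\eps}\rho(\by)\diff\by
\geqslant t\eps\ln\frac{c\Vert\bx\Vert}{t\eps}.
\]
So the left side attains its minimum at some $\bx$, and there $\bu_{PM}=\ba$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(iv)}]
Lemma~\ref{lem:dilation} gives \eqref{eq:rate0}. Since
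\[
\EJ{\nsq{\by-\bu_{MAP}}}=\EJ{\nsq{\by-\bu_{PM}}}+\nsq{\bu_{PM}-\bu_{MAP}},
\]
the bound \eqref{eq:moment} and the formula \eqref{eq:mse} give
\[
\nsq{\bu_{PM}-\bu_{MAP}}\leqslant nt\eps-\EJ{\nsq{\by-\bu_{PM}}}
=t^2\eps\,\Delta_{\bx}S_\eps\leqslant nt\eps.
\]
This is \eqref{eq:rate1}, because
$\bu_{PM}-\bu_{MAP}=t(\nabla_{\bx}S_0-\nabla_{\bx}S_\eps)$ by part (iii) and
Lemma~\ref{lem:first}. The functions $S_1-S_0$, $t$ and $1/t$ are bounded on
compact sets, so these estimates prove all the limits except that of
$\partial_tS_\eps$. They also show that $\nabla_{\bx}S_0$ is continuous. The two
HJ equations now give
\[
\partial_tS_\eps=\tfrac\eps2\Delta_{\bx}S_\eps-\tfrac12\nsq{\nabla_{\bx}S_\eps}
\longrightarrow-\tfrac12\nsq{\nabla_{\bx}S_0}=\partial_tS_0,
\]
uniformly on compact sets.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BN} O.~Barndorff-Nielsen,
\emph{Information and Exponential Families in Statistical Theory}, Wiley, 1978.

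\bibitem{BM} S.~Bobkov and M.~Madiman, The entropy per coordinate of a random
vector is highly constrained under convexity conditions,
\emph{IEEE Trans. Inform. Theory} 57 (2011); arXiv:1006.2883.

\bibitem{BL} H.~J. Brascamp and E.~H. Lieb, On extensions of the Brunn--Minkowski
and Pr\'ekopa--Leindler theorems, including inequalities for log concave
functions, and with an application to the diffusion equation,
\emph{J. Funct. Anal.} 22 (1976), 366--389.

\bibitem{CD1} L.-P. Chaintron and S.~Daudin, Optimal rate of convergence in the
vanishing viscosity for quadratic Hamilton--Jacobi equations, arXiv:2502.09103.

\bibitem{CD2} L.-P. Chaintron and S.~Daudin, Optimal rate of convergence in the
vanishing viscosity for uniformly convex Hamilton--Jacobi equations,
arXiv:2506.13255.

\bibitem{Darbon} J.~Darbon, On convex finite-dimensional variational methods in
imaging sciences and Hamilton--Jacobi equations,
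\emph{SIAM J. Imaging Sci.} 8 (2015).

\bibitem{DL} J.~Darbon and G.~P. Langlois, On Bayesian posterior mean estimators
in imaging sciences and Hamilton--Jacobi partial differential equations,
arXiv:2003.05572, version of March 2020.

\bibitem{DCF1} N.~Di, E.~C. Chi and S.~Wu Fung, A Monte Carlo approach for
nonsmooth convex optimization via proximal splitting algorithms,
arXiv:2509.07914.

\bibitem{DCF2} N.~Di, E.~C. Chi and S.~Wu Fung, Operator splitting with
Hamilton--Jacobi-based proximals, arXiv:2601.22370.

\bibitem{DM} A.~Durmus and \'E.~Moulines, High-dimensional Bayesian inference via
the unadjusted Langevin algorithm, \emph{Bernoulli} 25 (2019).

\bibitem{Ecker} K.~Ecker, \emph{Regularity Theory for Mean Curvature Flow},
Birkh\"auser, 2004.

\bibitem{Efron} B.~Efron, Tweedie's formula and selection bias,
\emph{J. Amer. Statist. Assoc.} 106 (2011).

\bibitem{Gribonval} R.~Gribonval, Should penalized least squares regression be
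interpreted as maximum a posteriori estimation?,
\emph{IEEE Trans. Signal Process.} 59 (2011).

\bibitem{HP} J.-B. Hiriart-Urruty and Ph.~Plazanet, Moreau's decomposition theorem
revisited, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 6 (1989),
supplement.

\bibitem{Lang} R.~Lang, A note on the measurability of convex sets,
\emph{Arch. Math.} 47 (1986).

\bibitem{LM} C.~Louchet and L.~Moisan, Posterior expectation of the total
variation model: properties and experiments,
\emph{SIAM J. Imaging Sci.} 6 (2013).

\bibitem{MPV} D.~Morales, P.~P\'erez-Aros and E.~Vilches, Convergence rates for
stochastic proximal and projection estimators, arXiv:2602.06750.

\bibitem{Moreau} J.-J. Moreau, Proximit\'e et dualit\'e dans un espace hilbertien,
\emph{Bull. Soc. Math. France} 93 (1965), 273--299.

\bibitem{OHF} S.~Osher, H.~Heaton and S.~Wu Fung, A Hamilton--Jacobi-based
proximal operator, \emph{Proc. Natl. Acad. Sci. USA} 120 (2023).

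\bibitem{Prekopa} A.~Pr\'ekopa, On logarithmic concave measures and functions,
\emph{Acta Sci. Math. (Szeged)} 34 (1973).

\bibitem{Rockafellar} R.~T. Rockafellar, \emph{Convex Analysis}, Princeton
University Press, 1970.

\bibitem{Rudin} W.~Rudin, \emph{Real and Complex Analysis}, 3rd ed., McGraw-Hill,
1987.

\bibitem{TFHO} R.~J. Tibshirani, S.~Wu Fung, H.~Heaton and S.~Osher, Laplace meets
Moreau: smooth approximation to infimal convolutions using Laplace's method,
\emph{J. Mach. Learn. Res.} 26 (2025).

\bibitem{Widder} D.~V. Widder, Positive temperatures on an infinite rod,
\emph{Trans. Amer. Math. Soc.} 55 (1944).

\end{thebibliography}

\end{document}
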